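# THE CRITICAL STABILITY MARGIN FOR RECURSIVE ESTIMATION OF TIME VARYING AUTOREGRESSIVE PROCESSES

Claude

*Autonomous unpublished manuscript*

The minimax theory of time varying autoregressions keeps the characteristic roots at a fixed distance $\delta$ from the unit circle. We determine how small $\delta$ can be. For order $d\ge2$, $\beta$-Hölder coefficients and $n$ observations, let $\kappa=\min\{\beta/(\beta+d),1/2\}$. When $\delta$ exceeds a multiple of $n^{-\kappa}$, the model is stable and the minimax prediction risk is of order $(\delta^{2d-1}n^{2\beta})^{-1/(2\beta+1)}$. A recursive predictor attains this rate without knowing $\beta$ or $\delta$. The coefficients can then be estimated at a polynomial rate, which is the classical one if $\beta\ge d-1$. If $d\geq4$ or $\beta\le d$, the threshold is sharp up to a constant factor: below it, the prediction risk is exponentially large in $n^{1-\kappa}$ and no estimator is uniformly consistent. We also obtain the sharp stability margin for products of slowly varying matrices of any smoothness.

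## 1. Introduction.

Let $X_1,\dots,X_n$ follow the time varying autoregressive (TVAR) model

$$X_k=\sum_{j=1}^d\theta_j(k/n)X_{k-j}+\sigma(k/n)\varepsilon_k,\qquad k=1,\dots,n,\tag{1}$$

where

- the $\varepsilon_k$ are standardized innovations, and $X_k=\varepsilon_k=0$ for $k\le0$;
- $\boldsymbol\theta=(\theta_1,\dots,\theta_d)^T$ is an unknown function of Hölder smoothness $\beta$;
- $\sigma$ is an unknown positive function.

With $\mathbf X_k=(X_k,\dots,X_{k-d+1})^T$, $\boldsymbol\theta_k=\boldsymbol\theta(k/n)$ and $\sigma_k=\sigma(k/n)$, this reads $X_k=X_k^\circ+\sigma_k\varepsilon_k$, where $X_k^\circ=\boldsymbol\theta_k^T\mathbf X_{k-1}$. The *roots* at time $t$ are the zeros of $\lambda^d-\sum_j\theta_j(t)\lambda^{d-j}$. We say that $\boldsymbol\theta$ has *margin* $\delta$ if they all have modulus at most $1-\delta$.

Model (1) is the basic example of a locally stationary process [8]. Following Belitser [2], Moulines, Priouret and Roueff [13] proved that it is uniformly stable and built recursive estimators with the minimax rate $n^{-\beta/(2\beta+1)}$ for $\beta\le2$. Roueff and Sánchez-Pérez [16] reached all $\beta$, and Giraud, Roueff and Sanchez-Perez [11] obtained adaptive minimax predictors. In all these works the margin is fixed.

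This excludes persistent series, and one might expect it to be an artifact of the proofs. With constant coefficients, neither estimation nor prediction needs a margin [10, 12, 17]. A time varying first-order coefficient may also reach the unit circle [1].

We show that for $d\geq 2$ a margin is necessary, and we find its size. Near a multiple root, slow variation of the coefficients can feed energy into the process. Once the amplitude is large enough, minute fluctuations of $\boldsymbol\theta$ hide the innovations, and $\boldsymbol\theta$ can no longer be recovered. Just above the threshold the variance may still grow as a power of $n$, yet the problem remains statistically regular.

Our stability theorem belongs to the method of freezing. For Lipschitz coefficients that method requires a margin $n^{-1/(d+1)}$ [20], and a Hölder version is given in [15]. What is new is the optimal gain from smoothness $\beta>1$. Its proof borrows from the theory of weakly hyperbolic equations [4, 6, 14], where related exponents appear as Gevrey indices and resonance supplies the counterexamples. In particular, Lemma 8 is an analogue, for spectra in a disk, of a bound of Colombini, Nishitani and Rauch [7] for real spectra. Lemma 10 extends to varying coefficients the Cayley–Hamilton argument of Ghai et al. [10], and our multiscale regression is in the spirit of [9].

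Section 2 states the results and Section 3 proves stability. The predictor is constructed in Section 4 and the estimator in Section 5. Sections 6 and 7 give the lower bounds above and below the threshold. General matrix products are treated in the Appendix.

## 2. Main results.

Throughout, $d\ge2$. We write $|\cdot|$ for Euclidean and operator norms, $\|\cdot\|_q$ for the $L^q$-norm, $\mathbf e_j$ for the coordinate vectors and $B$ for the backshift. Let $\mathcal F_k=\sigma(\varepsilon_1,\dots,\varepsilon_k)$. If $\Theta(\mathbf v)$ is the companion matrix with first row $\mathbf v^T$, set

$$\Phi(k,l)=\Theta(\boldsymbol\theta_k)\cdots\Theta(\boldsymbol\theta_{l+1}),\qquad a(t,z)=1-\sum_{j=1}^d\theta_j(t)z^j .$$

We always assume (A1). Assumption (A2) is used only in Theorem 4 and Corollary 6.

**(A1)** The $\varepsilon_k$, $1\le k\le n$, are independent, centered and of unit variance. Each of their moments is bounded uniformly in $k$ and $n$.

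**(A2)** Each $\varepsilon_k$ has a density $p_k$ with $\int p_k\log\{p_k/p_k(\cdot-u)\}\le \mathcal I u^2$ for all real $u$.

Fix $\beta,L>0$ and $0<\sigma_-\le\sigma_+$, and let $p=\lceil\beta\rceil-1$. The *Hölder constant* of $\boldsymbol\theta$ is $\sup_{s\neq t}|\boldsymbol\theta^{(p)}(t)-\boldsymbol\theta^{(p)}(s)|/|t-s|^{\beta-p}$. For $0\le\delta\le1/2$, let $\mathcal C(\delta)$ be the set of pairs $(\boldsymbol\theta,\sigma)$ such that $\boldsymbol\theta:[-1,2]\to\mathbb R^d$ has margin $\delta$ and Hölder constant at most $L$, and $\sigma_-\le\sigma\le\sigma_+$.

On this class $|\boldsymbol\theta|\le2^d-1$, so by interpolation the derivatives of order at most $p$ are bounded. We impose the root condition on a neighborhood of $[0,1]$ because Lemma 8 uses it on both sides of a point. For $\beta\le1$ this is no restriction.

The minimax risks of prediction and estimation are

$$\mathcal P_n(\delta)=\inf_{\hat X}\sup_{\mathcal C(\delta)}\frac1n\sum_{k=1}^n\mathbb E(\hat X_k-X_k^\circ)^2,\qquad \mathcal E_n(\delta)=\inf_{\tilde{\boldsymbol\theta}}\sup_{\mathcal C(\delta)}\frac2n\sum_{n/2<k\le n}\mathbb E|\tilde{\boldsymbol\theta}_k-\boldsymbol\theta_k|.$$

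Here $\hat X_k$ is a function of $X_1,\dots,X_{k-1}$, whereas $\tilde{\boldsymbol\theta}_k$ may use the whole sample. Put

$$\beta_0=\beta\wedge d,\qquad\kappa=\frac{\beta_0}{\beta_0+d},\qquad V=\delta^{1-2d},\qquad r_n=r_n(\delta)=(Vn^{-2\beta})^{1/(2\beta+1)}.$$

All statements are for $n$ large enough. This threshold on $n$ and the positive constants $c,C,M$ depend only on the fixed parameters and the constants in the assumptions. They never depend on $\delta$ or $(\boldsymbol\theta,\sigma)$.

**THEOREM 1.** *There is $M\ge1$ such that, if*

$$Mn^{-\kappa}\le\delta\le1/2,\tag{2}$$

*then on $\mathcal C(\delta)$, for $0\le l\le k\le n$ and $q\ge2$,*

$$|\Phi(k,l)|\le C\delta^{1-d}e^{-\delta(k-l)/4},\qquad\|X_k\|_q^2\le C_qV.$$

**THEOREM 2.** *For each integer $\bar\beta\geq1$ there is a recursive predictor, depending only on $d$, $n$ and $\bar\beta$, with the following property. For every $\beta\le\bar\beta$ and every $\delta$ satisfying (2), its prediction risk on $\mathcal C(\delta)$ is at most $Cr_n(\delta)$.*

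Each update takes $O(\log^4n)$ operations and one least squares problem of fixed size.

**THEOREM 3.** *Under (2), a recursive estimator depending on $d,n,\beta,\delta$ has estimation risk at most $C\{n^{-\beta/(2\beta+1)}+r_n(\delta)\}$ on $\mathcal C(\delta)$.*

**THEOREM 4.** *Under (A2) and (2), $\mathcal P_n(\delta)\ge cr_n(\delta)$ and $\mathcal E_n(\delta)\ge cn^{-\beta/(2\beta+1)}$.*

The next theorem describes the other side of the threshold.

**THEOREM 5.** *Let $\kappa_*=\kappa$ if $d\ge4$, and $\kappa_*=\beta/(\beta+d)$ if $d\in\{2,3\}$. There is $c>0$ such that, for $\delta\le cn^{-\kappa_*}$,*

$$\sup_{\mathcal C(\delta)}\max_{k\le n}\mathbb EX_k^2\ge e^{cn^{1-\kappa_*}},\qquad\mathcal P_n(\delta)\ge e^{cn^{1-\kappa_*}},\qquad\mathcal E_n(\delta)\ge c.$$

*This remains true if $\sigma$ and the law of the innovations are known.*

Under (2), elementary computations give

$$n^{-2\beta/(2\beta+1)}\le r_n\le n^{-\kappa}\le\delta,\qquad n^{-2\beta_0}V\le r_n.\tag{3}$$

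Moreover $r_n\le n^{-\beta/(2\beta+1)}$ exactly when $V\le n^\beta$. We obtain the following dichotomy.

**COROLLARY 6.** *Assume (A2), and either $d\ge4$ or $\beta\le d$.*

(i) *If $Mn^{-\kappa}\le\delta\le1/2$, then $\mathcal P_n(\delta)\asymp r_n(\delta)\le n^{-\kappa}$, and $\mathcal E_n(\delta)$ tends to zero at a polynomial rate. If also $\delta^{2d-1}\ge n^{-\beta}$, which is automatic when $\beta\ge d-1$, then $\mathcal E_n(\delta)\asymp n^{-\beta/(2\beta+1)}$.*

(ii) *If $\delta\le cn^{-\kappa}$, then $\mathcal P_n(\delta)\ge\exp(cn^{1-\kappa})$ and $\mathcal E_n(\delta)\ge c$.*

REMARK 1. For a Lipschitz model of order two, the threshold is $n^{-1/3}$. Above it, $\mathcal E_n\asymp n^{-1/3}$ and $\mathcal P_n\asymp n^{-2/3}/\delta$. Reducing the margin by a constant factor takes the estimation risk from the classical rate to no convergence at all. For $d\ge4$ and $\beta\ge d$, the threshold is $n^{-1/2}$ whatever the order and the smoothness.

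REMARK 2. Two questions are not settled here. For $d\in\{2,3\}$ and $\beta>d$, we only locate the threshold between $n^{-\beta/(\beta+d)}$ and $n^{-1/2}$. For $\beta<d-1$ and $Mn^{-\kappa}\le\delta\ll n^{-\beta/(2d-1)}$, the prediction rate is exact, but our two bounds on $\mathcal E_n$ differ.

For general matrices the critical exponent is smaller, and there are no exceptional cases.

**COROLLARY 7.** *Let $\bar\kappa=\min\{\beta/(\beta+d),1/d\}$ and $L\ge2^{d+1}$. Consider the functions $A:[-1,2]\to\mathbb R^{d\times d}$ with norm and Hölder constant at most $L$ and spectral radius at most $1-\delta$. If $Mn^{-\bar\kappa}\le\delta\le1/2$, then*

$$|A(k/n)\cdots A((l+1)/n)|\le C\delta^{1-d}e^{-\delta(k-l)/8},\qquad0\le l<k\le n.$$

*If $\delta\le cn^{-\bar\kappa}$, one such product has norm at least $\exp(cn^{1-\bar\kappa})$.*

## 3. Exponential stability near the unit circle.

If $\beta>d$, the class is contained in one of smoothness $d$ with another $L$. In this section we may therefore assume $\beta\le d$. We repeatedly use the following fact, which is immediate from the companion form.

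**(F)** The matrix with columns $\Phi(k,k-j)\mathbf e_1$, $0\le j<d$, is triangular with unit diagonal and bounded entries. Hence its inverse is bounded.

The first lemma extends the root condition to complex times.

**LEMMA 8.** *Let $t\in[0,1]$ and $T(s)=\sum_{i\le p}\boldsymbol\theta^{(i)}(t)s^i/i!$. The spectral radius $\varrho_T(s)$ of $\Theta(T(s))$ satisfies*

$$\varrho_T(s)\le1-\delta+C|s|^{\beta/d},\qquad s\in\mathbb C,\ |s|\le1.$$

PROOF. Put $\gamma=\beta/d$ and $\rho=1-\delta$. For real $s$ we have $|T(s)-\boldsymbol\theta(t+s)|\le L|s|^\beta$. Changing the bounded coefficients of a monic polynomial of degree $d$ by $\eta$ moves its zeros by $O(\eta^{1/d})$. So the bound holds on $[-1,1]$. It also holds on $|s|=1$, where $\varrho_T$ is bounded.

The function $\varrho_T$ is continuous, and it is subharmonic because it is the spectral radius of a holomorphic matrix function [19]. On the upper half-disk, $\operatorname{Re}(-is)^\gamma$ is harmonic and lies between $\cos(\gamma\pi/2)|s|^\gamma$ and $|s|^\gamma$. For $\gamma<1$, the maximum principle applied to $\varrho_T-\rho-C\operatorname{Re}(-is)^\gamma$ gives the result. The lower half-disk is symmetric.

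Now let $\gamma=1$. Consider all pairs $(\rho,T)$ with $\rho\in[0,1]$ and $T$ of degree at most $p$, such that $T$ has coefficients bounded by $C_1$ and $\varrho_T(s)\le\rho+C_1|s|$ on $[-1,1]$. Let $\Psi(x)\geq0$ be the supremum of $\varrho_T(s)-\rho$ over these pairs and over complex $|s|\le x$.

By the Tarski–Seidenberg theorem, $\Psi$ is semialgebraic. Near zero it therefore vanishes identically or is equivalent to $cx^\nu$ for some $\nu$ [3]. The preceding argument gives $\Psi(x)=O(x^{\gamma'})$ for every $\gamma'<1$. Thus $\nu\ge1$, and $\Psi(x)\le Cx$ on $(0,1]$. ∎

**LEMMA 9.** *Let $t\in[0,1]$, $s\in[-1,1]$ and $x=|s|\delta^{-d/\beta}$. For $m\ge1$, the coefficient of $z^m$ in $a(t+s,z)/a(t,z)$ has modulus at most*

$$Cm^{-1}e^{-\delta m/2}(x^{\beta\wedge1}+x^\beta).$$

PROOF. Fix $|z|\le R=(1-\delta/2)^{-1}$. Then $|a(t,z)|\ge(\delta/2)^d$. The polynomial $s\mapsto a_T(s,z)=1-\sum_jT_j(s)z^j$ has degree at most $p$. By Lemma 8 it has no complex zero in $|s|\le c\delta^{d/\beta}$. Factoring it gives, for every $s$,

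$$|a_T(s,z)/a(t,z)-1|\le(1+x/c)^p-1.$$

Also $|a(t+s,z)-a_T(s,z)|\le C|s|^\beta\le Cx^\beta|a(t,z)|$. Hence $f=a(t+s,\cdot)/a(t,\cdot)-1$ is bounded by $C(x^{\beta\wedge1}+x^\beta)$ on $|z|\le R$.

Spijker's lemma [18] states that a quotient $f$ of polynomials of degree at most $d$, with no pole on a circle, satisfies $\oint|f'||dz|\le2\pi d\max|f|$ on that circle. The $m$th coefficient of $f$ is $(2\pi im)^{-1}\oint f'(z)z^{-m}dz$, and the bound follows. ∎

PROOF OF THEOREM 1. For lower triangular $n\times n$ matrices, define the submultiplicative norm

$$\|K\|_*=\sum_{m\ge0}e^{\delta m/4}\max_{k-l=m}|K(k,l)|.$$

Write (1) as $\mathsf A(X_k)_k=(\sigma_k\varepsilon_k)_k$. Let $\psi_m(t)$ be the coefficients of $1/a(t,z)$, and set $\mathsf G_0(k,l)=\psi_{k-l}(l/n)$ for $k\geq l$. Then

$$|\psi_m(t)|\le\binom{m+d-1}{d-1}(1-\delta)^m\le C\delta^{1-d}e^{-\delta m/4}.$$

The $(k,l)$ entry of $\mathsf A\mathsf G_0$ is the coefficient of $z^{k-l}$ in $a(k/n,z)/a(l/n,z)$. Thus $\mathsf A\mathsf G_0=I+\mathsf R$, where $\mathsf R$ is strictly lower triangular. With $\omega=(n\delta^{1/\kappa})^{-1}\le1$, Lemma 9 gives

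$$\|\mathsf R\|_*\le C\sum_{m\ge1}m^{-1}e^{-\delta m/4}\{(\omega\delta m)^{\beta\wedge1}+(\omega\delta m)^\beta\}\le C\omega^{\beta\wedge1}.$$

This is at most $1/2$ if $M$ is large. Therefore $\mathsf G=\mathsf A^{-1}=\mathsf G_0(I+\mathsf R)^{-1}$ satisfies

$$|\mathsf G(k,l)|\le C\delta^{1-d}e^{-\delta(k-l)/4}.\tag{4}$$

The coordinates of $\Phi(k,l)\mathbf e_1$ are $\mathsf G(k-j,l)$, $0\le j<d$, so (F) gives the bound on $\Phi$. The moment bound follows from (4) and the Marcinkiewicz–Zygmund inequality. ∎

## 4. Proof of Theorem 2.

Assume (2). Put $D=2d^2$, $W=2D+1$, and

$$N_k=\sum_{i=0}^{2D}|\varepsilon_{k-i}|,\qquad X_k^*=\max_{0\le i\le2D}|X_{k-i}|,\qquad[\![Z]\!]^2=\frac1n\sum_{k=1}^n\mathbb E|Z_k|^2.$$

Note that $N_k$ is independent of $\mathcal F_{k-W}$.

*Step 1. A predictor with bounded error.* Although $X_k$ may be large, a power of the frozen polynomial reduces it to the size of the noise.

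**LEMMA 10.** *Let $f=a(k/n,\cdot)$. For $k-D\le i\le k$,*

$$|f(B)^{2d}X_i|\le C(N_k+n^{-\beta_0}X_k^*).$$

PROOF. Expand $\boldsymbol\theta$ around $k/n$. For $k-2D+d\le i\le k$,

$$f(B)X_i=\sum_{1\le r<\beta_0}n^{-r}(i-k)^rf_r(B)X_i+O(N_k+n^{-\beta_0}X_k^*),\tag{5}$$

where the polynomials $f_r$ have degree at most $d$ and bounded coefficients. We show by induction on $j=0,\dots,d$ that

$$|f(B)^mX_i|\le C(N_k+n^{-(j\wedge\beta_0)}X_k^*)\quad\text{for }2j\le m\le2d,\quad k-2D+md\le i\le k.$$

The case $j=0$ is trivial. For $j\ge1$, apply $f(B)^{m-1}$ to (5). The terms with $r\ge j$ are $O(n^{-j}X_k^*)$. For $r<j$, use the identity

$$g(B)\{(i-k)^ry_i\}=\sum_{u=0}^r\binom ru(i-k)^{r-u}\big((-z\partial_z)^ug\big)(B)y_i$$

with $g=f^{m-1}$. Each $(z\partial_z)^ug$ is $f^{m-1-r}$ times a polynomial with bounded coefficients and degree at most $rd$. So the $r$th term is $n^{-r}$ times a bounded combination of the $f(B)^{m-1-r}X_{i-l}$, $0\le l\le(r+1)d$. Since $m-1-r\ge2(j-r)$, the induction hypothesis applies with $j-r$. Finally take $j=d$ and $m=2d$. ∎

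Among the polynomials $g(z)=1-\sum_{j=1}^Dg_jz^j$ with $\sum_jg_j^2\le4^D$, choose the one of least norm that minimizes $\sum_{i=1}^D(g(B)X_{k-i})^2$. Define $\tilde X_k=\sum_jg_jX_{k-j}$.

The polynomial $f^{2d}$ is admissible, so the $g(B)X_{k-i}$, $1\le i\le D$, also obey the bound of Lemma 10. Solving $f(B)^{2d}g(B)X_k=g(B)f(B)^{2d}X_k$ for $g(B)X_k=X_k-\tilde X_k$ gives

$$|X_k-\tilde X_k|+|X_k^\circ-\tilde X_k|\le C(N_k+n^{-\beta_0}X_k^*).\tag{6}$$

By Theorem 1 and (3), all moments of the left side are bounded.

*Step 2. Multiscale recursive least squares.* Fix $b\in(0,\bar\beta]$ and an integer $J\geq 0$ with $2^J\le n$. Let $\boldsymbol\varphi(t)$ be the vector with coordinates

$$2^{-jb-(J-j)/4}\,\mathbf 1_I(t)\,\{2^j(t-t_I)\}^i,\qquad0\le j\le J,\quad0\le i<\bar\beta,$$

where $I=(t_I,t_I+2^{-j}]$ runs over the dyadic subintervals of $(0,1]$. Put $\mathbf x_k=\boldsymbol\varphi(k/n)\otimes\mathbf X_{k-1}$. With sums over $l<k$, $l\equiv k\pmod W$, define

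$$P_k=\Big(I+\sum_l\mathbf x_l\mathbf x_l^T\Big)^{-1},\qquad\check{\boldsymbol\theta}_k=(\boldsymbol\varphi(k/n)^T\otimes I_d)P_k\sum_l\mathbf x_lX_l,\qquad s_k=\mathbf x_k^TP_k\mathbf x_k.$$

The forecast $\hat X_k(b,J)$ is $\check{\boldsymbol\theta}_k^T\mathbf X_{k-1}$ if $s_k\le1$, and $\tilde X_k$ otherwise. Let $\hat{\boldsymbol\theta}_k$ be the projection of $\check{\boldsymbol\theta}_k$ on the centered ball of radius $2^d$. Both are $\mathcal F_{k-W}$-measurable.

Only $O(\log n)$ coordinates are active at a given time. Expired coordinates are never used again, and future ones are still at their initial values. The usual rank-one recursion can therefore be run on the active block, at cost $O(\log^2n)$.

*Step 3. Risk of a well-tuned filter.*

**PROPOSITION 11.** *Let $\beta-1/\log n<b\le\beta$ and $2^J\le nr_n<2^{J+1}$. Put $\Delta_k=X_k^\circ-\hat X_k(b,J)$. There are events $E_k\in\mathcal F_{k-W}$ and $G_k$ such that $\hat X_k(b,J)=\hat{\boldsymbol\theta}_k^T\mathbf X_{k-1}$ on $E_k\cap G_k$, $\mathbb P(G_k^c)=O(n^{-A})$ for every $A$, and*

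$$[\![\Delta]\!]^2+[\![\hat{\boldsymbol\theta}-\boldsymbol\theta]\!]^2+[\![\mathbf 1_{E^c}]\!]^2\le Cr_n.$$

PROOF. Let $\boldsymbol\theta^{[j]}$ be the piecewise Taylor approximation of $\boldsymbol\theta$ on the dyadic intervals of length $2^{-j}$. Its error is $O(2^{-j\beta})$. Telescoping over $j$ gives $\boldsymbol\theta^{[J]}=(\boldsymbol\varphi^T\otimes I_d)\mathbf w$, where

$$|\mathbf w|^2\le C\sum_{j\le J}2^j2^{(J-j)/2}\le C2^J,\qquad\sum_k\mathbb E(X_k^\circ-\mathbf w^T\mathbf x_k)^2\le CnV2^{-2J\beta}\le C2^J.$$

Within each residue class modulo $W$, the standard ridge regression identities (see [21]) read

$$\sum_k\frac{(X_k-\check{\boldsymbol\theta}_k^T\mathbf X_{k-1})^2}{1+s_k}=\min_{\mathbf u}\Big\{|\mathbf u|^2+\sum_k(X_k-\mathbf u^T\mathbf x_k)^2\Big\},$$

$$\sum_k\log(1+s_k)=\log\det\Big(I+\sum_k\mathbf x_k\mathbf x_k^T\Big).$$

For a coordinate of level $j$, the expected sum of squares is at most $C2^{-2jb}n2^{-j}V\le C2^{(2\beta+1)(J-j)}$. By the inequalities of Hadamard and Jensen, the expected log-determinant is at most $C\sum_j2^j(1+J-j)\le C2^J$.

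Take $\mathbf u=\mathbf w$ in the first identity, and then take expectations. The cross terms vanish, and the noise leaves $\sum_k\sigma_k^2\mathbb E\{s_k/(1+s_k)\}$. Summing over the residue classes, we obtain

$$\sum_{k=1}^n\mathbb E\frac{\{(\boldsymbol\theta_k-\check{\boldsymbol\theta}_k)^T\mathbf X_{k-1}\}^2+s_k}{1+s_k}\le Cnr_n.\tag{7}$$

It remains to remove the denominator. Let $v=\sup|\boldsymbol\varphi|^2$. Then $v\le C(J+1)2^{-J\min(2b,1/2)}\le n^{-c}$. We have $s_k=\mathbf X_{k-1}^TQ_k\mathbf X_{k-1}$, where $Q_k$ is $\mathcal F_{k-W}$-measurable and $0\le Q_k\le vI$.

Write $\mathbf X_{k-1}=\boldsymbol\mu_k+\boldsymbol\xi_k$ with $\boldsymbol\mu_k=\mathbb E[\mathbf X_{k-1}|\mathcal F_{k-W}]$. The vector $\boldsymbol\xi_k$ is independent of $\mathcal F_{k-W}$ and bounded by $CN_k$. By (F), its covariance is at least $cI$ for $k>d$. Set

$$G_k=\{v^{1/2}|\boldsymbol\xi_k|\le1/4\},\qquad H_k=\{\boldsymbol\mu_k^TQ_k\boldsymbol\mu_k>9/16\}\in\mathcal F_{k-W}.$$

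The bound on $\mathbb P(G_k^c)$ follows from (A1). On $G_k\cap H_k$ we have $s_k>1/4$, and on $G_k\cap H_k^c$ we have $s_k\le1$. Thus (7) gives $\sum_k\mathbb P(H_k)\le Cnr_n$. By independence,

$$\mathbb E[N_k^2\mathbf 1_{\{s_k>1\}}]\le C\mathbb P(H_k)+C/n.$$

Using (7) on $\{s_k\le1\}$, and (6) and (3) on $\{s_k>1\}$, we obtain $[\![\Delta]\!]^2\le Cr_n$.

For $k>d$ and fixed $y$, $\mathbf u$, the fourth and second norms of $y+\mathbf u^T\boldsymbol\xi_k$ are comparable. Hence $\mathbb E[(y+\mathbf u^T\boldsymbol\xi_k)^2\mathbf 1_{G_k}]\ge c|\mathbf u|^2$. Conditioning on $\mathcal F_{k-W}$ in (7) now gives

$$\sum_{k>d}\mathbb E[|\check{\boldsymbol\theta}_k-\boldsymbol\theta_k|^2\mathbf 1_{H_k^c}]\le Cnr_n.$$

Since $\check{\boldsymbol\theta}_k\ne\hat{\boldsymbol\theta}_k$ implies $|\check{\boldsymbol\theta}_k-\boldsymbol\theta_k|\ge1$, the remaining claims hold with $E_k=H_k^c\cap\{\check{\boldsymbol\theta}_k=\hat{\boldsymbol\theta}_k\}$. ∎

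*Step 4. Aggregation.* Let $b$ range over the multiples of $1/\lceil\log n\rceil$ in $(0,\bar\beta]$, and let $J$ range over all its values. This gives $O(\log^2n)$ filters, one of which satisfies Proposition 11.

Let $K=n^{1/(4\bar\beta+4)}$, and let $[\cdot]_K$ denote truncation to $[-K,K]$. Set $Z_k=X_k-\tilde X_k$ and $u_k(b,J)=[\hat X_k(b,J)-\tilde X_k]_K$. Let $u_k$ be the average of the $u_k(b,J)$ with weights proportional to

$$\exp\Big\{-\frac1{8K^2}\sum_{l<k}\big(u_l(b,J)-[Z_l]_K\big)^2\Big\}.$$

Our predictor is $\hat X_k=\tilde X_k+u_k$. Exp-concavity of the squared loss [5, Chapter 3] gives, for each $(b,J)$,

$$\sum_k(u_k-[Z_k]_K)^2\le\sum_k(u_k(b,J)-[Z_k]_K)^2+CK^2\log n.$$

Replacing $[Z_k]_K$ by $Z_k$ costs at most $4K\sum_k|Z_k|\mathbf 1_{\{|Z_k|>K\}}$, whose expectation is bounded by (6). Take expectations and cancel the variances $\sigma_k^2$. With $Z_k^\circ=X_k^\circ-\tilde X_k$, we have

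$$|u_k(b,J)-Z_k^\circ|\le|\hat X_k(b,J)-X_k^\circ|+|Z_k^\circ|\mathbf 1_{\{|Z_k^\circ|>K\}},$$

and the last term is again negligible by (6). Hence $[\![\hat X-X^\circ]\!]^2\le Cr_n+CK^2n^{-1}\log n\le Cr_n$. ∎

## 5. Proof of Theorem 3.

We correct $\hat{\boldsymbol\theta}$ by regressing on the recent innovations only. These stay bounded even when the process is large, and replacing them by residuals produces an error of second order.

Use the filter of Proposition 11 with $b=\beta$ and $\bar\beta=\lceil\beta\rceil$. Its residuals are $\hat\varepsilon_k=X_k-\hat X_k(b,J)=\sigma_k\varepsilon_k+\Delta_k$, and we set $\hat\varepsilon_k=0$ for $k\le0$. Define

$$\boldsymbol\xi_k^0=\sum_{j=1}^d\sigma_{k-j}\varepsilon_{k-j}\Phi(k-1,k-j)\mathbf e_1=\mathbf X_{k-1}-\mathbb E[\mathbf X_{k-1}|\mathcal F_{k-d-1}],$$

$$\hat{\boldsymbol\xi}_k=\sum_{j=1}^d\hat\varepsilon_{k-j}\Theta(\hat{\boldsymbol\theta}_k)^{j-1}\mathbf e_1,\qquad y_k=\hat\varepsilon_k+\hat{\boldsymbol\theta}_k^T\hat{\boldsymbol\xi}_k.$$

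Let $h=\lceil n^{2\beta/(2\beta+1)}\rceil$, $\mathbf U_{k,l}=(((k-l)/h)^i)_{0\le i\le p}$ and $w_{k,l}=h^{-1}e^{-(k-l)/h}$. Take the least-norm minimizer in $\mathbf u$ of

$$\sum_{l\le k}w_{k,l}\{y_l-\mathbf u^T(\mathbf U_{k,l}\otimes\hat{\boldsymbol\xi}_l)\}^2.$$

Let $\tilde{\boldsymbol\theta}_k$ be the projection of its first $d$ coordinates on the ball of radius $2^d$. The weighted sums involved can be updated recursively.

*Step 1. Error decomposition.* We have

$$|\hat{\boldsymbol\xi}_k-\boldsymbol\xi_k^0|\le C\sum_{j=1}^d|\Delta_{k-j}|+CN_k(|\hat{\boldsymbol\theta}_k-\boldsymbol\theta_k|+n^{-(\beta\wedge1)}).$$

Put $S_k=E_k\cap G_k$. Proposition 11, (3) and the independence of $N_k$ from $\mathcal F_{k-W}$ give

$$[\![N(\hat{\boldsymbol\theta}-\boldsymbol\theta)]\!]+[\![N\mathbf 1_{S^c}]\!]+[\![\hat{\boldsymbol\xi}-\boldsymbol\xi^0]\!]\le Cr_n^{1/2}.\tag{8}$$

Define $\nu_k$ and $\chi_k$ by

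$$\nu_k=\mathbf 1_{E_k}(\boldsymbol\theta_k-\hat{\boldsymbol\theta}_k)^T(\mathbf X_{k-1}-\boldsymbol\xi_k^0),\qquad y_k-\boldsymbol\theta_k^T\hat{\boldsymbol\xi}_k=\sigma_k\varepsilon_k+\nu_k+\chi_k.$$

Then $\nu_k$ is $\mathcal F_{k-d-1}$-measurable. The conditional Jensen inequality gives $\mathbb E\nu_k^2\le\mathbb E\Delta_k^2+C\mathbb E[|\mathbf X_{k-1}|^2\mathbf 1_{G_k^c}]\le\mathbb E\Delta_k^2+C/n$.

On $S_k$ we have $\chi_k=(\boldsymbol\theta_k-\hat{\boldsymbol\theta}_k)^T(\boldsymbol\xi_k^0-\hat{\boldsymbol\xi}_k)$. Off $S_k$ we have $|\chi_k|\le|\Delta_k|+|\nu_k|+C|\hat{\boldsymbol\xi}_k-\boldsymbol\xi_k^0|+CN_k$. Therefore $[\![\nu]\!]+[\![\chi]\!]\le Cr_n^{1/2}$. It follows that

$$\hat{\boldsymbol\xi}_k(y_k-\boldsymbol\theta_k^T\hat{\boldsymbol\xi}_k)=\mathbf m_k+\mathbf R_k,\qquad\mathbf m_k=\hat{\boldsymbol\xi}_k\sigma_k\varepsilon_k+\boldsymbol\xi_k^0\nu_k,$$

where

$$|\mathbf R_k|\le|\hat{\boldsymbol\xi}_k-\boldsymbol\xi_k^0|\big(|\nu_k|+|\chi_k|+CN_k|\hat{\boldsymbol\theta}_k-\boldsymbol\theta_k|\big)+CN_k\mathbf 1_{S_k^c}|\chi_k|.$$

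By (8) and the Cauchy–Schwarz inequality, $n^{-1}\sum_k\mathbb E|\mathbf R_k|\le Cr_n$. Also $[\![\mathbf m]\!]\le C$. Since $\mathbf m_k$ is $\mathcal F_k$-measurable and $\mathbb E[\mathbf m_k|\mathcal F_{k-d-1}]=0$, its values are uncorrelated at lags greater than $d$.

*Step 2. Error bounds.* Let $\bar w_{k,l}=h^{-1}e^{-(k-l)/(2h)}$ for $l\le k$. These weights have bounded row and column sums. Up to constants, they dominate $w_{k,l}$ times any fixed power of $(k-l)/h$.

Let $\Gamma_k$ be the weighted Gram matrix of the regression, and let $\Gamma_k^0$ be the same matrix with $\boldsymbol\xi^0$ in place of $\hat{\boldsymbol\xi}$. For $k>n/2$, (F) gives $\mathbb E\Gamma_k^0\ge cI$. Since $\boldsymbol\xi^0$ is $d$-dependent, $\mathbb E|\Gamma_k^0-\mathbb E\Gamma_k^0|^2\le C/h$. Moreover,

$$\Gamma_k\ge\tfrac12\Gamma_k^0-C\sum_l\bar w_{k,l}|\hat{\boldsymbol\xi}_l-\boldsymbol\xi_l^0|^2I.$$

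So, for a small $c$, the average over $k>n/2$ of $\mathbb P(\lambda_{\min}(\Gamma_k)<c)$ is $O(h^{-1}+r_n)$. On this event the error is bounded. On its complement, Taylor's formula gives

$$|\tilde{\boldsymbol\theta}_k-\boldsymbol\theta_k|\le C\Big|\sum_lw_{k,l}\mathbf U_{k,l}\otimes\mathbf m_l\Big|+C\sum_l\bar w_{k,l}\big\{|\mathbf R_l|+(h/n)^\beta|\hat{\boldsymbol\xi}_l|^2\big\}.$$

The first term has second moment at most $Ch^{-1}\sum_l\bar w_{k,l}\mathbb E|\mathbf m_l|^2$. Averaging over $k$ bounds the risk by $C\{h^{-1/2}+r_n+(h/n)^\beta\}$. ∎

## 6. Proof of Theorem 4.

Take $\sigma\equiv\sigma_+$, $\rho=1-3\delta/2$, $h=4\lceil1/r_n\rceil$ and $\eta=c_0(h/n)^\beta$, where $c_0$ is small. Then $h=o(n)$ and $\eta^2hV\asymp c_0^2$. By (3), $\eta\le Cc_0\delta^d$.

Let $g$ be a smooth $[0,1]$-valued function, supported in $(0,1)$ and equal to $1$ on $[1/4,3/4]$. For independent uniform signs $\omega_i$, set

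$$a(t,z)=(1-\rho z)^d-z\eta\sum_i\omega_ig(nt/h-i).$$

For $|z|<1/(1-\delta)$ we have $|1-\rho z|\ge\delta/2$. Hence all these parameters belong to $\mathcal C(\delta)$ if $c_0$ is small.

Let $X^{(0)}$ be the process with $\eta=0$ and the same innovations. Its impulse response is $\binom{m+d-1}{d-1}\rho^m$, with sum $(3\delta/2)^{-d}$. Thus $\|X_k^{(0)}\|_2^2\le CV$ for all $k$, and $\|X_k^{(0)}\|_2^2\ge cV$ for $k\ge n/4$. Also

$$\max_k\|X_k-X_k^{(0)}\|_2\le Cc_0\max_k\|X_k\|_2.$$

For small $c_0$, the process $X$ therefore satisfies the same two bounds. By (A1), $\|X_k\|_4\le C\|X_k\|_2$. The Paley–Zygmund inequality gives $\mathbb P(X_{k-1}^2\ge c_1V)\ge c_1$ for $k>n/2$, with $c_1$ independent of $c_0$.

Fix $k>n/2$ with $g(k/h-i)=1$, and fix all signs except $\omega_i$. Let $\mathbb P_\pm$ be the two resulting laws of the sample. By (A2) and the chain rule, their Kullback–Leibler divergence is at most $C\eta^2hV\le Cc_0^2$. For small $c_0$ their total variation distance is at most $c_1/2$.

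The two values of $X_k^\circ$ differ by $2\eta|X_{k-1}|$, so every predictor satisfies

$$\tfrac12\sum_\pm\mathbb E_\pm(\hat X_k-X_k^\circ)^2\ge\eta^2\int X_{k-1}^2\,(d\mathbb P_+\wedge d\mathbb P_-)\ge c\eta^2V\ge cr_n.$$

A fixed proportion of the times $k$ are of this kind, which proves the first bound. Similarly, the average estimation error at such a time is at least $\eta/2$. Taking $\delta=1/2$ and using $\mathcal C(1/2)\subset\mathcal C(\delta)$ proves the second bound. ∎

## 7. Proof of Theorem 5.

A model of order four is embedded in any higher order by appending zero coefficients. It is therefore enough to treat two cases:

(a) $d\ge2$ and $\kappa_*=\beta/(\beta+d)$;

(b) $d=4$ and $\kappa_*=1/2$.

We first build coefficients $\boldsymbol\vartheta$ with roots in, or very near, the closed unit disk. The margin is added afterwards by scaling. In this section $\Phi$ refers to $\boldsymbol\vartheta$, and $\chi(t,\lambda)=\lambda^d-\sum_j\vartheta_j(t)\lambda^{d-j}$. Put $k_2=\lfloor n/4\rfloor$ and $k_3=\lfloor n/2\rfloor$.

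*Step 1. An explosive path.*

**LEMMA 12.** *In both cases there are $c_1>0$, $\tau\asymp n^{-\kappa_*}$, $k_1\in[n/10,n/8]$ and a smooth $\boldsymbol\vartheta$ on $[-1,1/4]$ with the following properties. Its Hölder constant is at most $L/2$, its roots have modulus at most $1+o(\tau)$, $\chi=(\lambda-1)^d$ near $t=1/4$, and*

$$|\Phi(k_1,d)|\ge e^{4c_1\tau n},\qquad|\Phi(k_2,k_1)|\ge e^{-c_1\tau n}.$$

PROOF. *Case (a).* We use parametric resonance. Let $Q_0(x)=(x^2+1)(x+K)^{d-2}$ and $q=Q_0'(i)=2i(K+i)^{d-2}$. Choose $K$ so large that $|\operatorname{Re}(1/q)|\le1/(8|q|)$. For real $|y|\le\eta$, the zeros of $Q_0+y$ then have real part at most $\eta/(8|q|)+O(\eta^2)$.

Consider the differential equation $Q_0(\partial_s)u+\eta\cos(2s)u=0$. At $\eta=0$, its monodromy matrix over $[0,2\pi]$ has the semisimple double eigenvalue $1$, coming from $e^{\pm is}$. By variation of constants, the derivative in $\eta$ of this matrix, compressed to that eigenspace, has entries

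$$-Q_0'(ji)^{-1}\int_0^{2\pi}\cos(2s)e^{(j'-j)is}\,ds,\qquad j,j'=\pm1.$$

Its eigenvalues are $\pm\pi/|q|$, so there is a Floquet exponent $\eta/(2|q|)+o(\eta)$.

Fix a small $\eta$ and put $Q(x)=Q_0(x+\eta/(4|q|))$. All the polynomials $Q+y$, $|y|\le\eta$, have their zeros in a compact subset of the open left half-plane. Yet the monodromy matrix of $Q(\partial_s)u+\eta\cos(2s)u=0$ has spectral radius greater than one.

Let $\tau=2\pi/N$ with $N$ an integer of order $n^{\kappa_*}$. On $[-1,1/8]$ set

$$\chi(t,\lambda)=\tau^d\{Q((\lambda-1)/\tau)+\eta\cos(2\tau nt)\}.$$

For small $\tau$ the roots are in the unit disk. The Hölder constant is at most $C\tau^d(\tau n)^\beta$, which is at most $L/4$ if $\tau n^{\kappa_*}$ is small enough.

In the coordinates given by the successive differences divided by powers of $\tau$, the homogeneous recursion is the Euler scheme with step $\tau$ for the differential equation. Its monodromy matrix over $N$ steps converges to that of the equation. So $\Phi(d+N,d)$ has spectral radius at least $1+c$. Taking $k_1=d+N\lfloor(n/8-d)/N\rfloor$ gives the first inequality.

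Over the next interval of length $\iota$, switch off the cosine smoothly. Over a second such interval, multiply the zeros of $Q$ by a smooth factor decreasing from $1$ to $0$. Afterwards keep $\chi=(\lambda-1)^d$. For fixed $\iota$, the Hölder constant remains at most $L/2$. The roots stay in the closed unit disk and within $O(\tau)$ of $1$. Hence

$$|\Phi(k_2,k_1)|\ge|\det\Phi(k_2,k_1)|^{1/d}\ge e^{-C\tau(\iota n+N)},$$

with $C$ independent of $\iota$. A small $\iota$ gives the second inequality.

*Case (b).* We move a double root along the unit circle. Let $\tau=n^{-1/2}$ and $k_1=\lfloor n/8\rfloor$, and fix a small $\alpha>0$. Let $\omega(t)$ be smooth, equal to $\alpha(1+t)$ on $[-1,3/16]$ and zero near $1/4$, with derivatives $O(\alpha)$. Start from

$$\sum_{j=0}^4a_j(t)z^j=(1-2z\cos\omega(t)+z^2)^2.$$

With $b=(1-i)\sqrt{\alpha/2}$, put $u_k=\exp\{i\alpha k+i\alpha k^2/(2n)+bk/\sqrt n\}$. For $t=k/n\le3/16$,

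$$u_{k-j}/u_k=v_j(t):=\exp\{-ij\omega(t)-bj/\sqrt n+i\alpha j^2/(2n)\}.$$

The double root gives $\sum_ja_je^{-ij\omega}=\sum_jja_je^{-ij\omega}=0$. Since $b^2=-i\alpha$, the term of order $1/n$ also cancels. So $\sum_ja_jv_j$ and each of its derivatives in $t$ are $O(n^{-3/2})$.

On $[-1/2,3/16]$, the numbers $v_1,v_2$ form a uniformly well-conditioned real basis of $\mathbb C$. We can thus add smooth real corrections of size $O(n^{-3/2})$ to $a_1$ and $a_2$, supported in this interval, so that $\sum_ja_jv_j=0$ on $[0,1/8]$. The double roots move by $O(n^{-3/4})=o(\tau)$.

Now $u_k$ is an exact solution up to $k_1$, and $|u_k|=\exp(k\sqrt{\alpha/(2n)})$. This proves the first inequality. The second holds because $a_4=1$, so all the determinants have modulus one. ∎

*Step 2. Transfer to a single dominant root.* Extend the path to $t\ge1/4$ in two ways, indexed by $i=0,1$:

$$\chi^i(t,\lambda)=(\lambda-1)(\lambda-\mu_i(t))^{d-1}.$$

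The smooth nonincreasing function $\mu_0$ equals $1$ near $1/4$ and $1-\alpha$ on $[3/8,2]$. The function $\mu_1$ is also smooth and nonincreasing, equals $\mu_0$ up to $1/2$, and equals $1-2\alpha$ on $[3/4,2]$. For small fixed $\alpha$, the Hölder constants are at most $3L/4$. Constant sequences solve the recursion after $k_2$, so $|\Phi(k_3,k_2)|\ge1$.

Let $A=d+\lceil\beta\rceil+2$ and $\varsigma=n^{-A}$. We may change the grid values $\boldsymbol\vartheta(k/n)$ by arbitrary amounts $O(n\varsigma)$, interpolating with disjoint smooth bumps of width $1/n$. This changes the Hölder constant by $o(1)$ and moves the roots by $O((n\varsigma)^{1/d})=o(\tau)$. We call such changes *admissible*.

Admissible changes prevent cancellation between consecutive products. Let $l+d\le k\le k'$. Adding $\varsigma\mathbf e_j$ to the coefficients at a time $m\in(k-d,k]$ changes $\Phi(k',l)$ by

$$\varsigma\,\Phi(k',m)\mathbf e_1\mathbf e_j^T\Phi(m-1,l).$$

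By (F), we can choose $m$ with $|\Phi(k',m)\mathbf e_1|\ge c|\Phi(k',k)|$. We can then choose $j$ with $|\mathbf e_j^T\Phi(m-1,l)|\ge c|\Phi(k,l)|$. Either the changed or the unchanged product therefore has norm at least $c\varsigma|\Phi(k',k)||\Phi(k,l)|$. Applying this at $k_1$ and then at $k_2$, we arrange that

$$|\Phi(k_3,d)|\ge\Lambda:=e^{c_1\tau n}.\tag{9}$$

Set $\delta_n=c_1\tau/24$, $\rho=1-2\delta_n$, $\theta_j=\rho^j\vartheta_j$ and $\sigma\equiv\sigma_+$. These parameters belong to $\mathcal C(\delta_n)$, even after further admissible changes. The process $Z_k=\rho^{-k}X_k$ is a TVAR with coefficients $\boldsymbol\vartheta$ and innovations $\varepsilon_k'=\rho^{-k}\sigma_+\varepsilon_k$. Here $1\le\rho^{-k}\le\Lambda^{1/8}$.

*Step 3. Explosion and prediction.* We use Proposition 13 of [13] in the following form, obtained by rescaling the coefficients. For coefficients in a fixed Hölder ball with roots of modulus at most $\rho_0+o(1)$, products of $m$ consecutive companion matrices are $O((\rho_0+\iota)^m)$ for each fixed $\iota>0$.

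For $k>k_2$, the increments $Y_k=Z_k-Z_{k-1}$ solve

$$\sum_{j=0}^{d-1}c^i_{k,j}Y_{k-j}=\varepsilon_k',\qquad\text{where}\quad\sum_jc^i_{k,j}z^j=(1-\mu_i(k/n)z)^{d-1}.$$

Up to time $3n/8$, both $Z$ and $Y$ grow by at most $e^{o(n)}$ in $L^2$. After that time the recursion for $Y$ is uniformly exponentially stable. Hence $\|Y_k\|_2\le C\Lambda^{1/8}$ for $k_3-d<k\le k_3$.

By (9) and (F), some coordinate of $\mathbf Z_{k_3}$ has standard deviation at least $c\Lambda$. The inequalities of Paley–Zygmund and Chebyshev then show that the event

$$\Omega=\Big\{|Z_{k_3}|\ge\Lambda^{1/2},\quad\max_{k_3-d<k\le k_3}|Y_k|\le\Lambda^{1/4},\quad\max_{k\le n}|\varepsilon_k'|\le\Lambda^{1/4}\Big\}$$

has probability at least $c$. In particular, $\mathbb EX_{k_3}^2\ge c\Lambda^{3/4}$.

Now change $\vartheta_1$ by $\pm\varsigma$ at time $k_3+1$ only. The past has the same law under both choices, and the two conditional means differ by $2\rho\varsigma|X_{k_3}|$. Thus $\mathcal P_n(\delta_n)\ge cn^{-1}\varsigma^2\Lambda^{3/4}$. This proves the first two assertions.

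*Step 4. Masking the coefficients.* Let $w_k$, $k_3<k\le n$, be i.i.d. $\mathcal N(0,\varsigma^2)$ and independent of the innovations. Set $w_k=0$ for $k\le k_3$. Under hypothesis $i$, add $\sum_jc^i_{k,j}w_{k-j}$ to $\vartheta_1$ at each time $k>k_3$. This change is admissible on $\{\max|w_k|\le n\varsigma\}$, an event of probability $1-o(1)$. The model becomes

$$\sum_jc^i_{k,j}Y_{k-j}=Z_{k-1}\sum_jc^i_{k,j}w_{k-j}+\varepsilon_k',\qquad k>k_3.\tag{10}$$

Fix a realization of all the innovations in $\Omega$. We show that the two conditional laws of the sample are at total variation distance $o(1)$, uniformly over such realizations.

Almost surely $Z_k\ne0$ for $k\ge k_3$. With $U_k=Y_k/Z_{k-1}$, equation (10) reads

$$\sum_jc^i_{k,j}(U_{k-j}-w_{k-j})=\frac{\varepsilon_k'}{Z_{k-1}}+\sum_{j\ge1}c^i_{k,j}U_{k-j}\Big(1-\frac{Z_{k-j-1}}{Z_{k-1}}\Big).$$

The initial values of $U-w$ are $O(\Lambda^{-1/4})$. Suppose that $|U_l|\le2n\varsigma$ for $k_3<l<k$. Then $|Z_l|\ge\Lambda^{1/2}/2$ for these $l$, and the right side is $O(n^2\varsigma^2)$ up to time $k$. Exponential stability of the left side yields

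$$|U_k-w_k|\le Cn^2\varsigma^2.\tag{11}$$

This implication holds for either $i$ and for any sequence $w$ satisfying (10).

Generate $Z$ from $w$ under hypothesis $0$. Define $w'$ recursively so that the same $Z$ satisfies (10) with $i=1$ and $w'$ in place of $w$. Both $w_k$ and $w_k'$ equal $U_k$ plus a function of the past. Hence $D_k=w_k'-w_k$ is a function of $(w_l)_{l<k}$.

If $\max_{l<k}|w_l|\le n\varsigma$, induction with (11) shows that $|U_l|\le2n\varsigma$ for $k_3<l<k$. Applying (11) with both values of $i$ then gives $|D_k|\le Cn^2\varsigma^2$.

Replace $D_k$ by zero whenever $\max_{l<k}|w_l|>n\varsigma$. This changes $w'$ with probability $o(1)$. Given its past, the modified $w_k'$ is Gaussian with variance $\varsigma^2$ and mean $O(n^2\varsigma^2)$. By the chain rule, the Kullback–Leibler divergence of its law from that of $w$ is at most $Cn^5\varsigma^2=o(1)$.

So the laws of $w'$ and $w$ are at total variation distance $o(1)$. Solving (10) with $i=1$ maps $w'$ to the sample under hypothesis $0$, and maps $w$ to the sample under hypothesis $1$. This proves the claim.

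The marginal laws $\mathbb P_0,\mathbb P_1$ of the sample therefore satisfy

$$\int d\mathbb P_0\wedge d\mathbb P_1\ge\mathbb P(\Omega)-o(1)\ge c.$$

With probability $1-o(1)$, the parameter lies in $\mathcal C(\delta_n)$ and is uniformly within $o(1)$ of the deterministic path $\boldsymbol\vartheta^i$. The first coordinates of $\boldsymbol\vartheta^0$ and $\boldsymbol\vartheta^1$ differ by $(d-1)\alpha$ on $[3/4,1]$. The two-point bound, applied to the loss truncated at one, gives $\mathcal E_n(\delta_n)\ge c$. ∎

## APPENDIX: PRODUCTS OF SLOWLY VARYING MATRICES

PROOF OF COROLLARY 7. We use the classical reduction by cofactors. Let $\mathsf A$, $\mathsf C$ and $\mathsf D$ be the block lower triangular operators whose $k$th rows apply the polynomials

$$I-zA(k/n),\qquad\operatorname{adj}(I-zA(k/n)),\qquad\det(I-zA(k/n))\,I$$

in the backshift. Then $\mathsf A\mathsf C=\mathsf D+\mathsf E$, where $\mathsf E$ is banded with entries $O(n^{-(\beta\wedge1)})$.

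Since $\bar\kappa\le\kappa$, bound (4) applies to $\mathsf D^{-1}$. Use the norm $\|\cdot\|_*$ with weight $e^{\delta m/8}$. Then

$$\|\mathsf E\mathsf D^{-1}\|_*\le Cn^{-(\beta\wedge1)}\delta^{-d}\le1/2$$

for large $M$, because $\bar\kappa\le(\beta\wedge1)/d$. The products to be bounded are the blocks of $\mathsf A^{-1}=\mathsf C\mathsf D^{-1}(I+\mathsf E\mathsf D^{-1})^{-1}$. The upper bound follows.

If $\bar\kappa=\beta/(\beta+d)$, sharpness follows from Lemma 12(a), with $A=(1-\delta)\Theta(\boldsymbol\vartheta)$ and $\boldsymbol\vartheta$ extended by a constant.

Otherwise, let $\mathsf J$ be the upper Jordan block with eigenvalue $1$, and let $\mathsf K=-\alpha\mathbf e_d\mathbf e_1^T$ with $\alpha>0$ small. Put $A(t)=(1-\delta)e^{t\mathsf K}\mathsf Je^{-t\mathsf K}$. Then

$$A(1)\cdots A(1/n)=(1-\delta)^ne^{\mathsf K}(\mathsf Je^{-\mathsf K/n})^n.$$

The characteristic polynomial of $\mathsf Je^{-\mathsf K/n}$ is $(\lambda-1)^d-\alpha\lambda/n$. It has a real zero greater than $1+(\alpha/n)^{1/d}$. For $\delta\le cn^{-1/d}$, the product therefore has norm at least $\exp(cn^{1-1/d})$. ∎
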